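\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\CG}{\mathcal C_G}
\newcommand{\UU}{\mathcal U_{2,6}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tPi}{\widetilde\Pi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\disc}{disc}

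\begin{document}

\title[Supersingular cubic fourfolds]{Supersingular cubic fourfolds in characteristic $2$ \\ and inseparable double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth cubic fourfolds that contain a plane all of whose residual quadrics are singular. They exist only in characteristic $2$, have ten moduli, and are all supersingular. Each of them contains a supersingular $K3$ surface, and every supersingular $K3$ surface in characteristic $2$ arises in this way. We determine the lattice of algebraic $2$-cycles of the fourfold from Shimada's code of the surface. The Artin invariant takes every value from $1$ to $11$, and we prove that the fourfold is rational whenever it is at most $10$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, the ground field $k$ is algebraically closed of characteristic $2$.

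Let $\UU$ be the set of sextic forms $G(x_0,x_1,x_2)$ whose partial derivatives define a finite reduced subscheme $Z(dG)$ of $\P^2$. This subscheme then has $21$ points, and the minimal resolution $X_G$ of the double plane $w^2=G$ is a supersingular $K3$ surface. Shimada proved that all supersingular $K3$ surfaces over $k$ are obtained in this way~\cite{Sh1}. In~\cite{Sh2} he described the N\'eron--Severi lattice of $X_G$ by a binary code. Let $\Gamma_y\subset X_G$ be the $(-2)$-curve over $y\in Z(dG)$, and regard the power set $\Pow(Z(dG))$ as an $\F_2$-vector space. The code $\CG\subset\Pow(Z(dG))$ consists of the words
$$
\{\,y\in Z(dG)\mid D\cdot\Gamma_y \text{ is odd}\,\}\qquad (D\in\Pic X_G).
$$
It contains the word $Z(dG)$, and the Artin invariant of $X_G$ is
\begin{equation}\label{eq:shimada}
\sigma(X_G)=11-\dim\CG .
\end{equation}

We show that the same sextics govern a family of cubic fourfolds, and we use the code to study their rationality.

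Let $V\subset\P^5$ be a smooth cubic fourfold, and $\Pi\subset V$ a plane. Every $3$-plane containing $\Pi$ cuts out on $V$ the union of $\Pi$ and a \emph{residual quadric}. These quadrics are the fibers of a morphism $\pi_\Pi$ from the blow-up of $V$ along $\Pi$ to $\P^2$.

\begin{definition}
The plane $\Pi$ is \emph{inseparable} if all of its residual quadrics are singular.
\end{definition}

There are no such planes in other characteristics. Indeed, the generic fiber of $\pi_\Pi$ is regular, and a regular quadric over a field of characteristic $\ne2$ is smooth.

\begin{definition}
Let $N(V)$ be the lattice of algebraic $2$-cycles on $V$ modulo numerical equivalence, and $\eta\in N(V)$ the square of the hyperplane class. We call $V$ \emph{supersingular} if $N(V)$ has rank $b_4(V)=23$. A \emph{labeling} of $V$ is a primitive sublattice of $N(V)$ of rank $2$ containing $\eta$.
\end{definition}

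Sorting monomials by the parity of their exponents, we write a sextic form uniquely as
\begin{equation}\label{eq:G}
G=x_1x_2\,q_0^2+x_2x_0\,q_1^2+x_0x_1\,q_2^2+H^2,
\end{equation}
with quadratic forms $q_i(x)$ and a cubic form $H(x)$. For any cubic form $c(x)$, let $V_{G,c}\subset\P^5$ be the hypersurface
\begin{equation}\label{eq:V}
\sum_{i=0}^2\bigl(x_iu_i^2+q_i(x)\,u_i\bigr)+c(x)=0 .
\end{equation}
It contains the plane $P:=\{x_0=x_1=x_2=0\}$.

\begin{maintheorem}
{\rm (1)} The cubic $V_{G,c}$ is smooth if and only if $G\in\UU$, and then $P$ is inseparable. Every smooth cubic fourfold with an inseparable plane is isomorphic to some $V_{G,c}$. These fourfolds depend on $10$ moduli.

\smallskip
From now on let $G\in\UU$ and $V=V_{G,c}$.

{\rm (2)} The singular points of the fibers of $\pi_P$ form a surface isomorphic to $X_G$.

{\rm (3)} The fourfold $V$ is supersingular, and $\disc N(V)=2^{2\sigma(V)}$, where
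$$
\sigma(V)=\begin{cases}\sigma(X_G)&\text{if $\pi_P$ has a rational section,}\\
\sigma(X_G)+1&\text{otherwise.}\end{cases}
$$

{\rm (4)} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\sigma(V)\le10$;
\item[(ii)] $\pi_\Pi$ has a rational section for some plane $\Pi\subset V$;
\item[(iii)] $V$ has a labeling whose discriminant is not divisible by $4$.
\end{itemize}
If they hold, then $V$ is rational.
\end{maintheorem}

We call $\sigma(V)$ the \emph{Artin invariant} of $V$. Both cases of (3) occur for every $G$:

\begin{theorem}\label{thm:pencil}
Let $G\in\UU$, and let $c$ be a cubic form in which $x_0x_1x_2$ has a non-zero coefficient. The elements $t\in k$ for which the quadric bundle $\pi_P$ of $V_{G,tc}$ has a rational section form a finite additive subgroup of $k$.
\end{theorem}

\begin{example}
The sextic $x_0x_1x_2(x_0^3+x_1^3+x_2^3)$ of Dolgachev and Kondo~\cite{DK} has Artin invariant $1$, and $q_i=x_i^2$. It gives the cubics
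$$
\sum_{i=0}^2x_iu_i(x_i+u_i)=t\,x_0x_1x_2\qquad(t\in k).
$$
All of them are smooth and rational. The member $t=0$ is isomorphic to the Fermat cubic and has Artin invariant $1$. All but finitely many members have Artin invariant $2$.
\end{example}

\begin{example}\label{ex:eleven}
The sextic of~\cite[Example~1.5]{Sh2} has Artin invariant $10$. It gives the cubics
$$
x_0u_0^2+x_1u_1^2+x_2u_2^2+x_1^2u_0+(x_0^2+x_0x_2)u_1+(x_0x_1+x_2^2)u_2=t\,x_0x_1x_2 .
$$
The member $t=0$ is rational with Artin invariant $10$. All but finitely many members have Artin invariant $11$, a value that no $K3$ surface attains.
\end{example}

\begin{corollary}\label{cor:values}
For each $\sigma=1,\dots,11$, there is a smooth supersingular cubic fourfold over $k$ with Artin invariant $\sigma$. For $\sigma\le10$ it can be chosen rational.
\end{corollary}

\begin{corollary}\label{cor:reducible}
Suppose that $G\in\UU$ is the sum of a reducible sextic and a square. Then $V_{G,c}$ is rational for every $c$.
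\end{corollary}

\begin{corollary}\label{cor:model}
Every supersingular $K3$ surface over $k$ is isomorphic to a smooth complete intersection
$\sum x_iu_i^2=\sum q_i(x)u_i=0$ in $\P^2\times\P^2$.
\end{corollary}

Over the complex numbers, Hassett~\cite{H2} showed that a cubic fourfold has an associated $K3$ surface exactly when it has a labeling of admissible discriminant. Such a discriminant is never divisible by $4$. The existence of such a labeling was long expected to characterize the rational cubics; see also Kuznetsov~\cite{Ku}. The very general complex cubic is irrational~\cite{KKPY}, and by the recent preprint~\cite{OAI} an admissible labeling does not guarantee rationality. Part (4) says that, for a cubic with an inseparable plane, even the weaker condition (iii) does.

Several of our tools are borrowed. The rationality criterion in Lemma~\ref{lem:hassett} is Hassett's~\cite{H1}. The correspondence given by the lines on residual quadrics was used by Voisin~\cite{Vo}. In her setting the $K3$ surface parametrizes rulings, and in ours it parametrizes vertices. Proposition~\ref{prop:indivisible} rests on Bloch's idea of semiregularity~\cite{Bl}. The jump in (3) parallels the behavior of twisted supersingular $K3$ surfaces found by Bragg and Lieblich~\cite{BL}. For Artin invariant $1$, the model in Corollary~\ref{cor:model} appears in~\cite{DK}, and the planes and cycles of the Fermat cubic are studied in~\cite{Sh3}. Other work on supersingular cubic fourfolds includes~\cite{FL, Ya}.

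Our results have the following limits. They concern one family, and not all supersingular cubic fourfolds in characteristic $2$. We do not prove that the members with Artin invariant $11$ are irrational. Nor do we advance the main open problem on the surfaces themselves, namely their unirationality in odd characteristic. Zou~\cite{Zou} has settled it for Artin invariant at most $9$, and Artin invariant $10$ remains open.

\medskip
The normal form~\eqref{eq:V} is derived in \S\ref{sec:normal}. In \S\ref{sec:bundle}, we find $X_G$ inside the quadric bundle and construct a conic bundle over it. Two facts about arbitrary planes in cubic fourfolds are proved in \S\ref{sec:planes}. In \S\ref{sec:code}, the conic bundle is used to compare $N(V)$ with $\CG$, and the Main Theorem follows. Theorem~\ref{thm:pencil} and the corollaries are proved in \S\ref{sec:sections}.

\section{Equations of cubic fourfolds with an inseparable plane}\label{sec:normal}

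By Euler's formula, the singular points of a cubic hypersurface $F=0$ are the common zeros of the partial derivatives of $F$.

\begin{proposition}\label{prop:normal}
A plane in a smooth cubic fourfold is inseparable if and only if there are coordinates in which the plane is $P$ and the cubic is given by~\eqref{eq:V}.
\end{proposition}

\begin{proof}
A cubic containing $P$ is defined by
$$
F=\ell_0u_1u_2+\ell_1u_2u_0+\ell_2u_0u_1+\sum a_iu_i^2+\sum q_iu_i+c,
$$
where $\ell_i,a_i,q_i,c$ are forms in $x$ of degrees $1,1,2,3$. The residual quadric over $x$ is defined by the quadratic form $F(vx,u)/v$ in $(u,v)$. Its polar form is alternating, with Pfaffian $\sum\ell_iq_i$. If the Pfaffian does not vanish at $x$, the quadric is smooth. If it does, the radical has dimension $\ge2$ and so contains an isotropic vector, which is a singular point. Thus $P$ is inseparable if and only if $\sum\ell_iq_i=0$. This proves the ``if'' part.

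Assume that $\sum\ell_iq_i=0$, and let $r$ be the dimension of the span of the $\ell_i$. After linear changes of $u$ and of $x$, we have $\ell_i=x_i$ for $i<r$ and $\ell_i=0$ for $i\ge r$. A substitution $u_i\mapsto u_i+m_i(x)$ with linear forms $m_i$ adds the cross product $\ell\times m$ to $q=(q_0,q_1,q_2)$. By the exactness of the Koszul complex of $x_0,\dots,x_{r-1}$, we can therefore arrange that $q_i=0$ for $i<r$. Then the following hold.
\begin{itemize}
\item If $r=1$, then $\partial F/\partial u_0$ vanishes on $\P^5$.
\item If $r=2$, then $\partial F/\partial u_0$ and $\partial F/\partial u_1$ vanish on the hyperplane $u_2=0$.
\item If $r=3$, then all $\partial F/\partial u_i$ vanish on the Segre threefold $x\times u=0$.
\end{itemize}
In each case, $r$ partial derivatives vanish on a projective variety of dimension $6-r$. The other $6-r$ have a common zero on it, contrary to smoothness. Hence $r=0$.

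Now write $\sum a_i(x)u_i^2=\sum x_jb_j(u)^2$ with linear forms $b_j$. A common zero $u\ne0$ of the $b_j$ would give a singular point $[0,u]$. So we can take the $b_j$ as new coordinates, and we obtain~\eqref{eq:V}.
\end{proof}

\begin{proposition}\label{prop:smooth}
The following are equivalent: {\rm (a)} $V_{G,c}$ is smooth; {\rm (b)} the conics $q_i=0$ have no common point; {\rm (c)} $G\in\UU$.
\end{proposition}

\begin{proof}
Let $F$ be the left-hand side of~\eqref{eq:V}. Then $\partial F/\partial u_i=q_i$, and $\partial F/\partial x_i$ restricts to $u_i^2$ on $P$. Hence (b) implies (a). If $y$ is a common point of the conics, the $\partial F/\partial u_i$ vanish on the $3$-plane over $y$, and the $\partial F/\partial x_i$ have a common zero there. Hence (a) implies (b).

Put $G_i:=\partial G/\partial x_i$. From~\eqref{eq:G} we get
\begin{equation}\label{eq:dG}
G_0=x_1q_2^2+x_2q_1^2,\qquad G_1=x_2q_0^2+x_0q_2^2,\qquad G_2=x_0q_1^2+x_1q_0^2 .
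\end{equation}
Under (b), $Z(dG)$ is the fixed scheme of the endomorphism $[q_0^2,q_1^2,q_2^2]$ of $\P^2$. This map has zero differential, so its graph is transverse to the diagonal, and (c) holds. At a common point of the conics, all $G_i$ vanish to order $\ge2$, and (c) fails.
\end{proof}

\section{Geometry of the quadric bundle}\label{sec:bundle}

We fix $G\in\UU$ and $c$, and put $V:=V_{G,c}$ and $Z:=Z(dG)$. Let $K$ be the function field of $\P^2$.

\subsection{The surface of vertices}
Let $\varepsilon:\tV\to V$ be the blow-up along $P$, and put $\pi:=\pi_P$. The smooth fourfold $\tV$ lies in the projective bundle of lines in $\EE:=\OO^{\oplus3}\oplus\OO(-1)$ over $\P^2$. It is defined there by the quadratic form
$$
f=\sum x_iu_i^2+\lambda v+cv^2,\qquad \lambda:=\sum q_iu_i .
$$
The exceptional divisor is $E=\tV\cap\{v=0\}$.

By Proposition~\ref{prop:smooth}, the linear forms $\lambda$ and $v$ are independent on every fiber of $\EE$. Locally on $\P^2$, we trivialize $\OO(1)$ and complete them to fiber coordinates. For instance, where $q_0\ne0$ we write
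$$
u=\lambda\,(1/q_0,0,0)+\xi\,(q_2,0,q_0)+\zeta\,(q_1,q_0,0).
$$
Then
\begin{equation}\label{eq:local}
f=a\lambda^2+\lambda v+cv^2+s_1\xi^2+s_2\zeta^2,
\end{equation}
where $a=x_0/q_0^2$, $s_1=G_1$ and $s_2=G_2$. Since $\sum q_i^2G_i=0$ by~\eqref{eq:dG}, the functions $s_1$ and $s_2$ generate the ideal of $Z$.

Consequently the fiber of $\pi$ over a point outside $Z$ is a cone over a smooth conic. The fiber over $y\in Z$ is the union of two distinct planes $\tPi_y$ and $\tPi'_y$, which meet along the line $\lambda=v=0$. Neither plane lies in $E$, because $\sum y_iu_i^2$ is not the zero form. The singular points of the fibers make up the surface
$$
X:=\tV\cap\{\lambda=v=0\}=\Bigl\{\sum x_iu_i^2=\sum q_iu_i=0\Bigr\}\subset\P^2\times P .
$$

\begin{proposition}\label{prop:K3}
The surface $X$ is smooth, and is isomorphic to $X_G$ over $\P^2$.
\end{proposition}

\begin{proof}
In the $\P^1$-bundle $\lambda=v=0$, the surface $X$ has the equation $s_1\xi^2+s_2\zeta^2=0$. At a point of $X$, the differential $\xi^2ds_1+\zeta^2ds_2$ of this equation equals $df$, which is non-zero because $\tV$ is smooth. Thus $X$ is a smooth complete intersection of bidegrees $(1,2)$ and $(2,1)$. It is therefore a $K3$ surface.

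Put $g:=G(1,x_1,x_2)$, and denote its partial derivatives by subscripts. Then $k(X)=K(\sqrt{g_2/g_1})$, a quadratic extension of $K$. The non-zero derivation $\theta:=g_2\,\partial/\partial x_1+g_1\,\partial/\partial x_2$ kills $g$, and $g\notin K^2$. Since $[K:K^2]=4$, its kernel is $K^2(g)$. We have $\theta(g_1)=g_1g_{12}$ and $\theta(g_2)=g_2g_{12}$, whence $g_2/g_1\in K^2(g)$. So $k(X)=K(\sqrt g)=k(X_G)$. A birational map between $K3$ surfaces is an isomorphism.
\end{proof}

We identify $X$ with $X_G$. Then $\Gamma_y=\tPi_y\cap\tPi'_y$. On the chart of $X$ where $[\xi,\zeta]=[\tau,1]$, we have $s_2=s_1\tau^2$. Hence $s_1$ vanishes on this chart exactly along the curves $\Gamma_y$, and to order one. The other chart is symmetric.

\subsection{The lines through the vertices}\label{subsec:conic}
The pull-back of $\EE$ to $X$ has a tautological line subbundle, which is isotropic and lies in the radical of the polar form. So $f$ descends to the quotient bundle $\WW$ of rank $3$, and defines a conic bundle
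$$
\rho:C\to X .
$$
A point of $C$ is a pair $(p,\ell)$, where $p\in X$ and $\ell$ is a line through $p$ in a fiber of $\pi$. On the chart above, $\WW$ has the fiber coordinates $\lambda$, $v$ and $w:=\xi+\tau\zeta$, and $C$ is defined by
\begin{equation}\label{eq:conic}
a\lambda^2+\lambda v+cv^2+s_1w^2=0 .
\end{equation}
This equation shows that $C$ is smooth, that $\rho$ is smooth away from the curves $\Gamma_y$, and that
$$
\rho^*\Gamma_y=\Theta_y+\Theta'_y ,
$$
where $\Theta_y$ and $\Theta'_y$ are the smooth surfaces given by $\ell\subset\tPi_y$ and $\ell\subset\tPi'_y$. They meet transversely along the curve
$$
\nu_y:=\{(p,\Gamma_y)\mid p\in\Gamma_y\}.
$$
Let $\beta_y\subset\Theta_y$ and $\beta'_y\subset\Theta'_y$ be the components of a fiber of $\rho$ over a point of $\Gamma_y$.

\begin{lemma}\label{lem:numbers}
We have $\Theta_y\cdot\beta_y=-1$, $\Theta'_y\cdot\beta_y=1$ and $\Theta_y\cdot\nu_y=\Theta'_y\cdot\nu_y=-1$.
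\end{lemma}

\begin{proof}
The map $(p,\ell)\mapsto\ell$ exhibits $\Theta_y$ as the blow-up of the dual plane of $\tPi_y$ at the point $\Gamma_y$. Its exceptional curve is $\nu_y=\Theta'_y|_{\Theta_y}$, and $\beta_y$ is a fiber of its ruling. Hence $\Theta'_y\cdot\nu_y=-1$ and $\Theta'_y\cdot\beta_y=1$. The other two numbers follow by symmetry and from $\rho^*\Gamma_y\cdot\beta_y=0$.
\end{proof}

The lines $\ell$ form a $\P^1$-bundle $p_1:\mathcal L\to C$ with a morphism $p_2:\mathcal L\to\tV$. We put
$$
A:=p_{1*}\,p_2^*:CH^2(\tV)\to\Pic C,\qquad B:=p_{2*}\,p_1^*:CH_1(C)\to CH_2(\tV).
$$
The projection formula gives $A(z)\cdot\delta=z\cdot B(\delta)$. A pencil of lines sweeps out its plane birationally, while the line is constant along $\nu_y$. Therefore
\begin{equation}\label{eq:B}
B(\beta_y)=\tPi_y,\qquad B(\beta'_y)=\tPi'_y,\qquad B(\nu_y)=0 .
\end{equation}

\section{Planes in a smooth cubic fourfold}\label{sec:planes}

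In this section, $V$ is an arbitrary smooth cubic fourfold over $k$, and $\Pi\subset V$ is a plane. Its normal bundle $\NN$ fits into an exact sequence
\begin{equation}\label{eq:N}
0\to\NN\to\OO_\Pi(1)^{\oplus3}\to\OO_\Pi(3)\to0 ,
\end{equation}
in which the surjection is given by three quadratic forms without common zeros. Let $J_\Pi$ be the ideal that they generate in the homogeneous coordinate ring of $\Pi$. From~\eqref{eq:N} we get $\Pi^2=c_2(\NN)=3$. The three forms have no linear syzygy, so $H^0(\NN)=0$. Thus $V$ contains only finitely many planes.

\subsection{Hassett's criterion}
Let $\varepsilon:\tV\to V$ be the blow-up along $\Pi$, and let $S\subset\tV$ be the inverse image of a line of $\Pi$. By the blow-up formula,
\begin{equation}\label{eq:blowup}
\tilde z-\varepsilon^*\varepsilon_*\tilde z\in\Z\,S\qquad\text{for all }\tilde z\in CH^2(\tV).
\end{equation}
We check that the argument of~\cite{H1} does not need the generic fiber of $\pi_\Pi$ to be smooth.

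\begin{lemma}\label{lem:hassett}
The morphism $\pi_\Pi$ has a rational section if and only if $z\cdot(\eta-\Pi)$ is odd for some $z\in N(V)$. In this case $V$ is rational.
\end{lemma}

\begin{proof}
The degree of $\varepsilon^*z$ over $\P^2$ is $z\cdot(\eta-\Pi)$, and the degree of $S$ is $2$. By~\eqref{eq:blowup}, the image in $V$ of a rational section therefore has odd intersection with $\eta-\Pi$.

Conversely, if $z\cdot(\eta-\Pi)$ is odd, the generic fiber has a closed point of odd degree. It then has a rational point by Springer's theorem, which holds for arbitrary quadratic forms in any characteristic~\cite[Corollary~18.5]{EKM}. The generic fiber is regular and integral, because $\tV$ is. Hence the rational point is a smooth point, and the projection from it is a birational map to a projective plane over $K$. So $V$ is rational.
\end{proof}

\subsection{The difference of two planes}

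\begin{proposition}\label{prop:indivisible}
Let $\Pi$ and $\Pi'$ be distinct planes in a supersingular smooth cubic fourfold $V$. Then $\Pi-\Pi'\notin2N(V)$.
\end{proposition}

\begin{proof}
Let $\kappa\in H^1(V,T_V(-3))$ be the class of the normal sequence of $V\subset\P^5$. For a cubic form $R$ on $\P^5$, put
$$
\gamma_R:=R\,(\kappa\wedge\kappa)\in H^2\bigl(V,(\textstyle\bigwedge^2T_V)(-3)\bigr)=H^2(V,\Omega^2_V).
$$

\begin{claim}\label{claim:socle}
The restriction of $\gamma_R$ to $H^2(\Pi,\Omega^2_\Pi)$ is zero if and only if $R|_\Pi\in J_\Pi$.
\end{claim}

Indeed, the restriction $\Omega^2_V|_\Pi\to\Omega^2_\Pi=(\bigwedge^2\NN)(-3)$ is induced by $T_V|_\Pi\to\NN$, and this map sends $\kappa$ to the class $\kappa_\Pi$ of~\eqref{eq:N}. The second exterior power of~\eqref{eq:N} gives an exact sequence
$$
0\to(\textstyle\bigwedge^2\NN)(-3)\to\OO_\Pi(-1)^{\oplus3}\to\NN\to0,
$$
whose connecting map is the wedge product with $\kappa_\Pi$. So the restriction of $\gamma_R$ is the image of $R|_\Pi$ under the two connecting maps
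$$
H^0(\OO_\Pi(3))\to H^1(\NN)\to H^2(\Omega^2_\Pi).
$$
The kernel of the first is the degree $3$ part of $J_\Pi$, and the second is injective. This proves the claim.

Choose a linear form $L$ that vanishes on $\Pi$ but not on $\Pi'$. The quotient of the coordinate ring of $\Pi'$ by $J_{\Pi'}$ is an Artinian Gorenstein ring with socle in degree $3$, and $L$ is non-zero in it. Hence there is a quadratic form $R_2$ such that $LR_2$ is non-zero in it. By Claim~\ref{claim:socle}, the class $\gamma_{LR_2}$ restricts to zero on $\Pi$ and to a non-zero class on $\Pi'$.

For a smooth hypersurface, the Hodge--de Rham spectral sequence degenerates and the crystalline cohomology is torsion-free~\cite{De, Be}. Thus $\gamma_{LR_2}$ lifts to $F^2H^4_{\rm dR}(V)$, and further to an element $\gamma\in H^4_{\rm crys}(V/W(k))$. We have
\begin{equation}\label{eq:unit}
\int_\Pi\gamma\not\equiv\int_{\Pi'}\gamma\pmod 2 .
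\end{equation}
Every $2$-cycle has a class in $H^4_{\rm crys}(V/W(k))$, compatibly with intersection numbers~\cite{Gr, GM}. Since $N(V)$ has rank $23$, these classes span the cohomology after inverting $2$. So a numerically trivial cycle has class zero. If $\Pi-\Pi'$ were in $2N(V)$, its crystalline class would be divisible by $2$, contradicting~\eqref{eq:unit}.
\end{proof}

\section{The lattice $N(V)$ and the code $\CG$}\label{sec:code}

We return to $V=V_{G,c}$ and to the notation of \S\ref{sec:bundle}.

\subsection{The sublattice generated by $43$ planes}
For $y\in Z$, let $\Pi_y$ and $\Pi'_y$ be the images of $\tPi_y$ and $\tPi'_y$ in $V$. We put
$$
Q:=\eta-P=\Pi_y+\Pi'_y,\qquad e_y:=\Pi_y-\Pi'_y ,
$$
and denote by $\Lambda\subset N(V)$ the sublattice generated by $P$ and all $\Pi_y$, $\Pi'_y$.

\begin{proposition}\label{prop:Lambda}
The lattice $\Lambda$ has rank $23$ and discriminant $2^{24}$. In particular, $V$ is supersingular.
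\end{proposition}

\begin{proof}
Intersecting the relation $P+\Pi_y+\Pi'_y=\eta$ with each of the three planes, we find that any two of them have intersection number $-1$. Both $\Pi_y$ and $\Pi'_y$ meet $P$ along the line $\sum\sqrt{y_i}\,u_i=0$, and distinct points $y$ give distinct lines. So two planes lying over distinct points of $Z$ meet in a single reduced point, and have intersection number $1$. It follows that the $e_y$ are orthogonal to each other and to $\eta$ and $Q$, and that
\begin{equation}\label{eq:gram}
\eta^2=3,\qquad\eta\cdot Q=2,\qquad Q^2=4,\qquad e_y^2=8,\qquad e_y\cdot\Pi_y=4 .
\end{equation}
The classes $\eta$, $Q$ and $e_y$ therefore span a lattice of rank $23$ and discriminant $8^{22}$. Its index in $\Lambda$ is $2^{21}$, because $\Pi_y=(Q+e_y)/2$.
\end{proof}

\subsection{The word of a cycle}

\begin{definition}
Let $N^+(V)$ be the sublattice of all $z\in N(V)$ such that $z\cdot Q$ is even. Since $z\cdot e_y=2\,z\cdot\Pi_y-z\cdot Q$, it is equivalent to require that $z\cdot e_y$ be even, for one or for all $y$. We define a homomorphism $\omega:N^+(V)\to\Pow(Z)$ by
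$$
\omega(z):=\{\,y\in Z\mid z\cdot e_y\equiv2\bmod4\,\}.
$$
\end{definition}

By~\eqref{eq:gram}, the lattice $\Lambda$ lies in $N^+(V)$ and in the kernel of $\omega$. Adding a multiple of $\eta$ to an element $z\in N^+(V)$, we can always achieve $z\cdot Q=0$. We then say that $z$ is \emph{normalized}. For a normalized $z$, put
$$
n:=z\cdot\eta,\qquad b_y:=z\cdot\Pi_y=\tfrac12\,z\cdot e_y .
$$
Then $\omega(z)=\{y\mid b_y\text{ is odd}\}$, and~\eqref{eq:gram} gives
\begin{equation}\label{eq:z}
z=\frac n4\,(2\eta-Q)+\sum_{y\in Z}\frac{b_y}4\,e_y,\qquad
z^2=\frac12\Bigl(n^2+\sum_{y\in Z}b_y^2\Bigr).
\end{equation}

\begin{theorem}\label{thm:code}
The map $\omega$ induces an isomorphism $N^+(V)/\Lambda\cong\CG$.
\end{theorem}

\begin{proof}
\emph{Step 1. The kernel of $\omega$ is $\Lambda$.}
Let $\omega(z)=\emptyset$. After adding multiples of the $\Pi_y$ and of $\eta$, we may assume that $z$ is normalized and that all $b_y$ are zero. Since $z^2$ is an integer, $n$ is even by~\eqref{eq:z}. If $n\equiv2\bmod4$, then $Q\in2N(V)$, and hence $e_y=Q-2\Pi'_y\in2N(V)$. This contradicts Proposition~\ref{prop:indivisible}. So $4$ divides $n$, and $z\in\Lambda$.

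\smallskip
\emph{Step 2. The image of $\omega$ is contained in $\CG$.}
Let $z$ be a cycle whose class is normalized. By~\eqref{eq:B}, the divisor class $A(\varepsilon^*z)$ has degree $z\cdot Q=0$ on the fibers of $\rho$. It is therefore trivial on the generic fiber, which is a smooth conic. Hence
$$
A(\varepsilon^*z)=\rho^*D+\sum_{y\in Z}m_y\Theta_y\qquad(D\in\Pic X,\ m_y\in\Z).
$$
We intersect with $\beta_y$ and with $\nu_y$. By Lemma~\ref{lem:numbers} and~\eqref{eq:B}, we obtain
$$
b_y=-m_y,\qquad 0=D\cdot\Gamma_y-m_y .
$$
Thus $D\cdot\Gamma_y=-b_y$, and $\omega(z)$ is the word of $D$.

\smallskip
\emph{Step 3. The image of $\omega$ contains $\CG$.}
Put $\tilde e_y:=\tPi_y-\tPi'_y$. Each of these two planes meets $E$ in the reduced line $\Gamma_y$. As $S$ is a divisor on $E$, we have $\tilde e_y\cdot S=0$. So~\eqref{eq:blowup} gives
\begin{equation}\label{eq:push}
\tilde z\cdot\tilde e_y=\varepsilon_*\tilde z\cdot e_y\qquad(\tilde z\in CH^2(\tV)).
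\end{equation}
The set $p_1(p_2^{-1}(\pi^{-1}(y)))$ is contained in $\rho^{-1}(\Gamma_y)$. Hence $A(\tilde e_y)=m\Theta_y+m'\Theta'_y$ for some integers $m$ and $m'$. Intersecting with $\nu_y$ gives $m+m'=0$. Intersecting with $\beta_y$ gives $m'-m=\tilde e_y\cdot\tPi_y=4$, by~\eqref{eq:push} and~\eqref{eq:gram}. Therefore
\begin{equation}\label{eq:Ae}
A(\tilde e_y)=2\Theta'_y-2\Theta_y=2\rho^*\Gamma_y-4\Theta_y .
\end{equation}

The group $\Pic X$ is generated by irreducible very ample curves. Let $D$ be such a curve. By Tsen's theorem, there is a curve $\delta\subset C$ that maps birationally onto $D$. For $z:=\varepsilon_*B(\delta)$, we deduce from~\eqref{eq:push} and~\eqref{eq:Ae} that
$$
z\cdot e_y=A(\tilde e_y)\cdot\delta\equiv2\,D\cdot\Gamma_y\pmod4 .
$$
So $z\in N^+(V)$, and $\omega(z)$ is the word of $D$.
\end{proof}

\subsection{Proof of the Main Theorem}

(1) Apart from the number of moduli, this is Propositions~\ref{prop:normal} and~\ref{prop:smooth}. The equations~\eqref{eq:V} form an affine space of dimension $18+10=28$. Two smooth ones define isomorphic pairs $(V,P)$ if and only if they differ by a substitution
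$$
x\mapsto M_1x,\qquad u\mapsto M_2u+M_3x
$$
such that $(M_1,M_2)$ preserves $\sum x_iu_i^2$. This condition determines $M_1$ from an arbitrary invertible $M_2$, so the substitutions form a group of dimension $18$. The stabilizers are finite~\cite{MM}, and each $V$ contains finitely many planes. Hence there are $28-18=10$ moduli.

\smallskip
(2) This is Proposition~\ref{prop:K3}.

\smallskip
(3) By Proposition~\ref{prop:Lambda}, Theorem~\ref{thm:code} and~\eqref{eq:shimada},
$$
\disc N^+(V)=2^{24-2\dim\CG}=2^{2\sigma(X_G)+2}.
$$
By Lemma~\ref{lem:hassett}, the index of $N^+(V)$ in $N(V)$ is $2$ if $\pi_P$ has a rational section, and is $1$ otherwise.

\smallskip
(4) Put $d(z):=3z^2-(z\cdot\eta)^2$, so that $d(z+\eta)=d(z)$. Since $\eta$ is primitive, every labeling has a basis $\eta,z$, and its discriminant is then $d(z)$. Thus (iii) means that $d$ takes a value not divisible by $4$.

(i)$\Rightarrow$(ii). If $\pi_P$ has no rational section, then $\sigma(X_G)\le9$ by (3). So $\dim\CG\ge2$, and $\CG$ contains a word other than $\emptyset$ and $Z$. By Theorem~\ref{thm:code}, this word is $\omega(z)$ for a normalized $z$. The integers
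$$
z\cdot(\eta-\Pi_y)=n-b_y\qquad(y\in Z)
$$
then take both parities. We apply Lemma~\ref{lem:hassett} to a plane $\Pi_y$ for which this integer is odd.

(ii)$\Rightarrow$(iii). By Lemma~\ref{lem:hassett}, there is a class $z$ with $z\cdot(\eta-\Pi)$ odd. Then
$$
d(z+\Pi)-d(z)=8+2\,(3\,z\cdot\Pi-z\cdot\eta)\equiv2\pmod4 .
$$

(iii)$\Rightarrow$(i). Suppose that $\sigma(V)=11$. Then $N(V)=N^+(V)$ and $\CG=\{\emptyset,Z\}$. We show that $4$ divides $d(z)$ for every $z\in N(V)$. If $\omega(z)=\emptyset$, then $z\in\Lambda$. Any two of the $43$ planes $\Pi,\Pi'$ generating $\Lambda$ have odd intersection number. So $d(\Pi)=8$ and
$$
d(\Pi+\Pi')-d(\Pi)-d(\Pi')=2\,(3\,\Pi\cdot\Pi'-1)
$$
are divisible by $4$, and hence so is $d(z)$. If $\omega(z)=Z$, we may assume that $z$ is normalized. All $21$ integers $b_y$ are odd, and then $n$ is odd by~\eqref{eq:z}. Hence $2z^2\equiv22\bmod8$, that is, $z^2\equiv3\bmod4$. We get $d(z)\equiv9-1\equiv0\bmod4$.

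Finally, (ii) implies that $V$ is rational by Lemma~\ref{lem:hassett}. \qed

\section{Rational sections of the quadric bundle}\label{sec:sections}

\subsection{Proof of Theorem~\ref{thm:pencil}}

\begin{lemma}\label{lem:sections}
The quadric bundle $\pi$ has a rational section if and only if the conic bundle $\rho$ has one.
\end{lemma}

\begin{proof}
We have $k(X)=K\oplus K\tau$ with $\tau^2=s_2/s_1$. A non-trivial zero of~\eqref{eq:local} over $K$ gives the non-trivial zero $(\lambda,v,\xi+\tau\zeta)$ of~\eqref{eq:conic}. Conversely, if the smooth conic~\eqref{eq:conic} has a $k(X)$-point, it has one with $v=1$. All squares of $k(X)$ lie in $K$, so $\lambda=a\lambda^2+c+s_1w^2$ lies in $K$. Writing $w=\xi+\tau\zeta$ with $\xi,\zeta\in K$, we obtain a zero of~\eqref{eq:local}.
\end{proof}

Let $G$ and $c$ be as in Theorem~\ref{thm:pencil}.

\begin{lemma}\label{lem:generic}
Let $t$ be an indeterminate, and $k'$ an algebraic closure of $k(t)$. The quadric bundle of $V_{G,tc}$ over $k'$ has no rational section.
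\end{lemma}

\begin{proof}
Suppose that it has one. Replacing $u$ by $\sqrt t\,u$, we obtain polynomials $u_i,v\in k'[x_0,x_1,x_2]$, not all zero, such that
$$
\sum x_iu_i^2+t^{-1/2}\,v\sum q_iu_i+cv^2=0 .
$$
Extend to $k'$ the valuation of $k(t)$ at $t=\infty$; the residue field is $k$. Scale the solution so that its coefficients are integral and one of them is a unit. Its reduction is a non-trivial solution of $\sum x_iu_i^2+cv^2=0$ in $k[x_0,x_1,x_2]$. Looking at the monomials all of whose exponents are odd, we get $v=0$. Then the three terms $x_iu_i^2$ have no monomial in common, so all $u_i$ vanish. This is a contradiction.
\end{proof}

Let $\Sigma\subset k$ be the set of those $t$ for which a rational section exists. If the generic quadric has a $K$-point, it is rational over $K$, and so it has a $K$-point with $v\ne0$. Hence $t\in\Sigma$ if and only if
$$
tc=\sum(x_iu_i^2+q_iu_i)
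$$
for some homogeneous rational functions $u_i(x)$ of degree $1$. The right-hand side is additive in $u$. So $\Sigma$ is a subgroup of $k$, and it remains to prove that it is finite.

The ways of choosing one of the two planes over each $y\in Z$ form a finite \'etale cover of the $t$-line. Let $T$ be a connected component of this cover. On $X\times T$ we have the bundle $\WW$ with its quadratic form. The chosen planes give an isotropic subbundle of rank $2$ along each $\Gamma_y\times T$. Let $\WW'\subset\WW$ be the locally free subsheaf of sections whose restrictions lie in these subbundles.

Near a point of $\Gamma_y\times T$, we can write~\eqref{eq:conic} as
$$
\lambda_1\lambda_2+s_1\bigl(h(\lambda_1,\lambda_2)+w^2\bigr),
$$
where $h$ is a quadratic form and the isotropic subbundle is $\lambda_1=0$. The fiber coordinates on $\WW'$ are $\lambda'_1=\lambda_1/s_1$, $\lambda_2$ and $w$. On $\WW'$ the form is divisible by $s_1$, and the quotient is congruent modulo $s_1$ to
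$$
\lambda'_1\lambda_2+h(0,\lambda_2)+w^2,
$$
which defines a smooth conic. We thus obtain a smooth conic bundle over $X\times T$, and hence a class $\alpha\in H^2_{\rm fl}(X\times T,\mu_2)$.

The map $\Br(X)\to\Br(k(X))$ is injective. By Lemma~\ref{lem:sections} and the Kummer sequence, a point of $T$ therefore lies over $\Sigma$ if and only if the value of $\alpha$ at this point lies in the finite group $\Pic X/2\Pic X$. The flat sheaf associated with $U\mapsto H^2_{\rm fl}(X\times U,\mu_2)$ is represented by a group scheme of finite type over $k$ \cite{Ar, BO}, and $\alpha$ defines a morphism from $T$ to this group scheme. If $\Sigma$ were infinite, this morphism would be constant, with value in $\Pic X/2\Pic X$. The conic bundle would then have a rational section at the geometric generic point of $T$. This contradicts Lemmas~\ref{lem:sections} and~\ref{lem:generic}. \qed

\subsection{Proof of the corollaries}

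\begin{proof}[Proof of Corollary~\ref{cor:values}]
Every $\sigma\le10$ is the Artin invariant of some $X_G$ by~\cite[Theorem~1.8]{Sh2}. For $c=0$, the plane $u=0$ is a section of $\pi_P$. So $V_{G,0}$ is rational with Artin invariant $\sigma$. The value $11$ is attained in Example~\ref{ex:eleven}, by part (3) of the Main Theorem and Theorem~\ref{thm:pencil}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reducible}]
By~\cite[Corollary~1.10]{Sh2}, the assumption means that $\sigma(X_G)\le9$. Hence $\sigma(V_{G,c})\le10$, and part (4) of the Main Theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
By~\cite{Sh1}, the surface is isomorphic to some $X_G$. Proposition~\ref{prop:K3} gives the required model.
\end{proof}

\end{document}
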